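\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Smoothing $C^{1,0}$ foliations in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{foliation, leafwise smoothing, holonomy, modulus of continuity, Osgood condition}
\subjclass[2020]{Primary 57R30}

\begin{abstract}
Foliations with $C^1$ leaves and continuous tangent planes arise in both topology and dynamics. Kazez and Roberts proved that a codimension one foliation of this kind on a compact 3-manifold is isotopic to a nearby foliation with smooth leaves.

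We prove the same for foliations of every dimension and codimension on closed manifolds, and we determine which moduli of continuity can be imposed on the new tangent plane field. In codimension one it can be made Lipschitz. In each higher codimension, a concave modulus $\omega$ can always be achieved if and only if $\int_0^1dt/\omega(t)<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A foliation can fail to be smooth along its leaves or across them. Failure across the leaves is often forced by holonomy. Thurston's stability theorem \cite{Th1} yields codimension one foliations that are not homeomorphic to any $C^1$ foliation, and Harrison \cite{Ha} found diffeomorphisms of surfaces that are not conjugate to smoother ones. Foliations whose tangent planes are merely continuous are also common in practice. They come from Denjoy blowup in 3-manifold topology and from invariant foliations in hyperbolic dynamics.

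Along the leaves there is more freedom. Calegari \cite{Ca} showed that a topological foliation of a 3-manifold by surfaces is isotopic to a $C^{\infty,0}$ foliation, that is, one with smooth leaves that vary continuously in the $C^\infty$ topology. Kazez and Roberts \cite[Theorem 4.1]{KR} showed that if the original foliation is $C^{1,0}$, then the isotopy need hardly move the tangent planes. They expected their methods to extend to codimension one foliations in all dimensions. Control of tangent planes is what matters when foliations are approximated by contact structures \cite{Bo,KR1,MZ}. For other smoothing results, under additional hypotheses, see Ennis \cite{En} and Bowden and Massoni \cite{BM}.

All of these results concern codimension one. There the plaques in a chart are ordered, and convex interpolation between two of them produces disjoint graphs. In higher codimension, averaging can make leaves collide, and we know of no earlier general smoothing theorem.

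This paper removes the restrictions on both dimension and codimension. Theorem~\ref{main} carries any $C^{1,0}$ foliation of a closed manifold to a $C^{\infty,0}$ foliation, by an isotopy that moves points and tangent planes arbitrarily little. It also improves regularity across the leaves. The new tangent plane field can be given any concave modulus of continuity $\omega$ for which
\begin{equation}\label{nonosgood}
\int_0^1\frac{dt}{\omega(t)}<\infty .
\end{equation}
In particular, it can be made H\"older of every exponent less than one. Theorem~\ref{sharp} shows that \eqref{nonosgood} is necessary in every codimension greater than one, even if the isotopy is replaced by an arbitrary homeomorphism.

In codimension one, Theorem~\ref{lip} makes the plane field Lipschitz, which cannot be improved to $C^1$. That theorem allows boundary and corners, and so contains the theorem of Kazez and Roberts. The Lipschitz conclusion appears to be new even for 3-manifolds. It gives unique integrability, which can fail badly for H\"older fields \cite{BF}.

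The main construction replaces averaging by two operations. The first straightens the foliation on part of a chart, and the second crushes the rest of the chart onto smooth disks. The result has smooth leaves, but they merge. We stop just short of the collapse and repeat at a smaller scale. The straightening is modelled on the fragmentation used in the Mather--Thurston theorem \cite{Th2}, and the approximation of a collapse by homeomorphisms is in the spirit of Bing shrinking \cite{Bi}. In codimension one we use the theorem of Deroin, Kleptsyn and Navas \cite{DKN} that one-dimensional dynamics can be made Lipschitz by conjugation, in the form of a weighted sum of measures (see also \cite{Na}).

Definitions and two facts about moduli of continuity are given in \S~2. In \S~3 we construct the two operations, first in a chart and then globally. They are iterated in \S~4 to prove the main theorem. Codimension one, including measured foliations, is treated in \S~5, and the necessity of \eqref{nonosgood} is proved in \S~6.

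Throughout, smooth means $C^\infty$, and $M$ is a compact smooth manifold of dimension $n=p+q$, where $p,q\ge1$. Foliations have dimension $p$ and codimension $q$, and no orientability is assumed. The manifold $M$ is closed except in \S~5. We do not treat boundary in higher codimension.

\section{Foliations and moduli of continuity}

Fix a smooth embedding $M\subset\R^N$. It is used to compare points, tangent vectors and planes, a plane being identified with the orthogonal projection onto it. A {\sl chart} is a diffeomorphism from an open subset of $M$, not necessarily connected, onto an open subset of $\R^p\times\R^q$. The coordinates are written $(x,y)$, with $x$ {\sl horizontal} and $y$ {\sl vertical}. A $p$-plane transverse to the vertical is the graph of a linear map $\R^p\to\R^q$, called its {\sl slope}.

\begin{definition}
Let $1\le k\le\infty$. A topological foliation $\F$ is $C^{k,0}$ if each point has a neighborhood, lying in a chart, that is parametrized by a homeomorphism
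$$(x,u)\mapsto(x,h(x,u))$$
taking the disks $u=\text{constant}$ to plaques, where $\partial_x^\alpha h$ exists and is continuous in $(x,u)$ for $|\alpha|\le k$.
\end{definition}

By the implicit function theorem with parameters, such a parametrization then exists locally in every chart in which $T\F$ is transverse to the vertical. For the same reason, the definition agrees with that of \cite{KR}. A $C^{1,0}$ foliation is $C^{\infty,0}$ exactly when its leaves are smooth and, for each $r$, the $r$-jet at $z$ of the leaf through $z$ is continuous in $z$.

The {\sl singular set} $\Sing\F$ is the complement of the largest open set on which $T\F$ is smooth. Away from this compact set, $\F$ is a smooth foliation.

Consider continuous maps $f:M\to\R^N$ that are $C^1$ on leaves and whose leafwise derivative $df:T\F\to\R^N$ is continuous. They form a Banach space with norm
$$\|f\|_\F=\sup|f|+\sup\{|df(e)|:e\in T\F,\ |e|=1\}.$$
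If $f$ is a homeomorphism of $M$ and $df$ is injective on each plane of $T\F$, then $f(\F)$ is $C^{1,0}$, with tangent planes $df(T\F)$. This holds in particular for a homeomorphism with $\|f-\id\|_\F<1$.

\begin{definition}
Let $0<\epsilon<1$. An {\sl $\epsilon$-isotopy} of $\F$ is a path $\phi_s$, $0\le s\le1$, of homeomorphisms of $M$ that is continuous for $\|\cdot\|_\F$ and satisfies $\phi_0=\id$ and $\|\phi_s-\id\|_\F<\epsilon$. If $\Phi$ is a smooth $q$-dimensional foliation transverse to $\F$, a family of maps is {\sl $\Phi$ compatible} if it keeps each point in its own leaf of $\Phi$.
\end{definition}

Since $T\F$ is uniformly continuous, all the plane fields $T\phi_s(\F)$ are uniformly close to $T\F$ when $\epsilon$ is small. Thus such isotopies are $C^0$ small in the sense of \cite{KR}.

\begin{definition}
A {\sl modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. It is {\sl non-Osgood} if \eqref{nonosgood} holds, and {\sl Osgood} otherwise. A function or plane field $\xi$ is $C^\omega$ if
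$$\|\xi\|_\omega=\sup|\xi|+\sup_{z\ne z'}\frac{|\xi(z)-\xi(z')|}{\omega(|z-z'|)}<\infty.$$
\end{definition}

Concavity gives $t\le C\omega(t)$ for $t$ in a bounded interval, and also
\begin{equation}\label{concave}
\omega(At)\le A\,\omega(t),\qquad a\,\omega(t)\le A\,\omega(at)\qquad(A\ge1,\ 0\le a\le A).
\end{equation}

\begin{lemma}\label{moduli}
Let $\omega$ be a non-Osgood modulus.
\begin{enumerate}
\item There is a non-Osgood modulus $\omega_0$ with $\omega_0(t)/\omega(t)\to0$ as $t\to0$. Any sequence that is bounded in $C^{\omega_0}$ and tends uniformly to zero tends to zero in $C^\omega$.
\item There is a smooth function $\nu:\R\to[0,1]$ that vanishes exactly on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and satisfies $|\nu'|\le C\omega(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\ge1$, dominated convergence gives $C_k>0$ with
$$\int_0^1\frac{dt}{2^{-k}\omega(t)+C_kt}\le2^{-k}.$$
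Then $\omega_0(t)=\inf_k(2^{-k}\omega(t)+C_kt)$ is a modulus, and $\int_0^1dt/\omega_0\le1$. Since $t/\omega(t)\le\int_0^tds/\omega(s)\to0$, we have $\omega_0/\omega\to0$. The last assertion follows because $\sup_t\min(\delta,K\omega_0(t))/\omega(t)\to0$ as $\delta\to0$, for fixed $K$.

(2) The numbers $\ell_k=2^{-k}/\omega(2^{-k})+k^{-2}$, $k\ge1$, are summable by \eqref{nonosgood}. Put $a_k=\sum_{j\ge k}\ell_j$. On $[a_{k+1},a_k]$, let $\nu$ rise from $2^{-k}$ to $2^{1-k}$ by a rescaled copy of one smooth monotone step that is constant near its ends. On this interval
$$|\nu'|\le C2^{-k}/\ell_k\le C\omega(\nu),\qquad|\nu^{(r)}|\le C_r2^{-k}k^{2r}.$$
Hence $\nu$ extends smoothly by $0$ on the left and by $1$ on the right. Rescale the variable so that $a_1=1$.
\end{proof}

\section{Straightening and collapsing}

Fix a non-Osgood modulus $\omega$ for this section. We begin with a pair of maps, each a bounded distance from a coordinate projection. The first will straighten and the second will collapse. The essential property is (2), which guarantees that at each point one of the two operations is completely effective.

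\begin{lemma}[Interlocking staircases]\label{stairs}
There are smooth maps $\chi:\R^p\times\R^q\to\R^p$ and $\psi:\R^p\times\R^q\to\R^q$ such that
\begin{enumerate}
\item $\chi-x$ and $\psi-y$ are $\Z^n$-periodic,
\item the supports of $\partial_x\chi$ and $\partial_y\psi$ are disjoint, and
\item $\psi(x,y)=\sum_b\gamma_b(x)\psi_b(y)$, where the $\gamma_b$ form a finite smooth periodic partition of unity with $|\nabla\gamma_b|\le C\omega(\gamma_b)$, each $\psi_b-y$ is smooth and periodic, and the $j$th coordinate of $\psi_b$ is a nondecreasing function of $y_j$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nondegenerate closed arc $I\subset\R/\Z$, choose a smooth nondecreasing function $u_I$ with $u_I(t+1)=u_I(t)+1$ whose derivative is supported over $I$. Apply $u_I$ to vectors one coordinate at a time. The derivative of the resulting map of $\R^d$ is supported over the closed set $I^{(d)}\subset T^d=\R^d/\Z^d$ of points having at least one coordinate in $I$.

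Choose a finite smooth partition of unity $\{\beta_a\}$ on $T^q$, with each support contained in a cube of side $1/(2pq)$. Choose pairwise disjoint arcs $I_a$, one for each index $a$. A point of $T^p$ lies in at most $p$ of the closed sets $I_a^{(p)}$. So there is a finite smooth partition of unity $\{\gamma_b\}$ on $T^p$ such that each $\supp\gamma_b$ meets at most $p$ of these sets. Replacing $\gamma_b$ by $\nu(\gamma_b)/\sum_{b'}\nu(\gamma_{b'})$ keeps the supports and arranges $|\nabla\gamma_b|\le C\omega(\gamma_b)$.

Fix $b$, and consider the indices $a$ for which $I_a^{(p)}$ meets $\supp\gamma_b$. The coordinate projections of the corresponding sets $\supp\beta_a$ lie in at most $pq$ closed arcs, of total length at most $1/2$. Choose an arc $J_b$ disjoint from all of them. Then for every pair $(a,b)$,
$$\bigl(I_a^{(p)}\times\supp\beta_a\bigr)\cap\bigl(\supp\gamma_b\times J_b^{(q)}\bigr)=\emptyset.$$
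The maps $\chi=\sum_a\beta_a(y)u_{I_a}(x)$ and $\psi=\sum_b\gamma_b(x)u_{J_b}(y)$ therefore have the required properties.
\end{proof}

\begin{lemma}[Collapsing in a chart]\label{local}
There is a constant $B=B(p,q,\omega)$ with the following property. Let $\F$ be a $C^{1,0}$ foliation of $M$ whose slope has norm at most $\eta$ in a chart $O$, where $0<\eta\le1$. Let $K\subset O$ be compact, let $U\supset\Sing\F$ be open, and let $\tau>0$.

Then there are an isotopy $g_s$ and a smooth family of maps $\sigma_t:M\to M$, for $s,t\in[0,1]$, that start at the identity, are supported in a compact subset of $O\cap U$, preserve $x$, and move points by less than $\tau$. Setting $\G=g_1(\F)$, there is also an open set $W$ with $\Sing\G\subset W\subset U$, and the following hold.
\begin{enumerate}
\item The path $g_s$ is continuous for $\|\cdot\|_\F$, and each $g_s(\F)$ is $C^{1,0}$ with slope at most $B\eta$ in $O$.
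\item The map $\sigma_t$ is a diffeomorphism for $t<1$. Writing $\sigma_t=(x,S_t)$ in $O$, we have $|\partial_xS_t|\le B\eta$ and $|\partial_yS_t|\le B$ for all $t$.
\item The map $\sigma_1$ has rank $p$ near $K\cap\Sing\G$.
\item Let $\Xi$ be a $C^\omega$-bounded set of plane fields, each having slope at most $1$ in $O$ and equal to $T\G$ outside $W$. Then $\{(\sigma_t)_*\xi:\xi\in\Xi,\ t<1\}$ is $C^\omega$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $\rho,\theta$ with values in $[0,1]$ and compact support in $O\cap U$, such that $\rho=1$ near $K\cap\Sing\F$ and $\theta=1$ near $\supp\rho$. Replacing $\rho$ by $1-\nu(1-\rho)$, we may assume
\begin{equation}\label{rho}
|\nabla\rho|\le C\omega(1-\rho).
\end{equation}
Regard both as functions on $\R^n$.

Let $C_0\ge1$ bound the first derivatives of the maps in Lemma~\ref{stairs}. For small $\ell>0$, put $\delta=4C_0\eta\ell$, and replace these maps by
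$$\ell\,\chi(x/\ell,y/\delta)\qquad\text{and}\qquad\delta\,\psi(x/\ell,y/\delta),$$
keeping the same names. Properties (2) and (3) of that lemma persist, with new periods and a constant depending on $\ell$. Now
$$|\partial_x\chi|\le C_0,\quad|\partial_y\chi|\le\frac1{4\eta},\quad|\partial_x\psi|\le4C_0^2\eta,\quad|\partial_y\psi|\le C_0,$$
and $\chi-x$ and $\psi-y$ tend uniformly to zero as $\ell\to0$. We take $\ell$ small enough for each of the assertions below.

\smallskip\noindent{\sl Straightening.}
Put $X_s=x+s\theta\,(\chi-x)$ and $\Psi_s=(X_s,y)$. Then $|\partial_xX_s|\le C_0+2$ and $|\partial_yX_s|\le1/(2\eta)$. For $z=(x,y)$ near $\supp\theta$, the plaque through $z$ is the graph of a function $h_z$ on a ball about $x$ whose radius is independent of $z$ and $\ell$. Define $g_s(z)=(x,k)$, where $k$ solves
\begin{equation}\label{straighten}
k=h_z(X_s(x,k)).
\end{equation}
The right side is a $\frac12$-contraction in $k$. So the solution is unique, is continuous in $(s,z)$, and is uniformly close to $y$. It equals $y$ when $z\notin\supp\theta$, and we extend $g_s$ by the identity. The point $(x,k)$ has exactly one preimage, obtained by sliding $\Psi_s(x,k)$ along its plaque to the vertical over $x$. Hence $g_s$ is a homeomorphism.

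Let $v$ be the slope of $\F$. The function $h_z$ does not change as $z$ moves along a plaque, so the implicit function theorem applies to \eqref{straighten}. It shows that $g_s$ takes plaques to $C^1$ graphs with slope
\begin{equation}\label{newslope}
v_s=\bigl(I-(v\circ\Psi_s)\,\partial_yX_s\bigr)^{-1}(v\circ\Psi_s)\,\partial_xX_s.
\end{equation}
This is jointly continuous and has norm at most $2(C_0+2)\eta$, which proves (1).

Formula \eqref{newslope} has two further consequences. First, $\Sing\G\subset\Psi_1^{-1}(\Sing\F)\subset U$. Second, $\G$ is horizontal near each point of $\supp\rho\setminus\supp\partial_x\chi$. Put
$$W=U\setminus(\supp\rho\cap\supp\partial_y\psi).$$
By Lemma~\ref{stairs}(2), $\G$ is horizontal near the set removed from $U$. In particular, $\Sing\G\subset W$.

\smallskip\noindent{\sl Collapsing.}
Put $e=\psi-y$, and assume $\sup|e|\cdot\sup|\nabla\rho|\le\eta/2$. Define $w=S_t(x,y)$ by the equation
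\begin{equation}\label{collapse}
w=y+c\,e(x,y),\qquad c=t\rho(x,w).
\end{equation}
Note that the cutoff is evaluated at the image point. The right side is a $\frac12$-contraction in $w$, so $S_t$ is well defined and is smooth in $(t,x,y)$. The map $\sigma_t=(x,S_t)$ is the identity off $\supp\rho$ and takes $\supp\rho$ into itself, so it extends to $M$.

If $t<1$ and $(x,w)$ is given, then $c<1$ is known. Each coordinate of $y\mapsto(1-c)y+c\psi(x,y)$ is then an increasing diffeomorphism of $\R$. Thus \eqref{collapse} determines $y$ uniquely and smoothly, and $\sigma_t$ is a diffeomorphism. Differentiating \eqref{collapse} gives
\begin{equation}\label{dw}
(I-e\otimes\partial_wc)\,dw=(1-c)\,dy+c\,\partial_y\psi\,dy+(c\,\partial_x\psi+e\otimes\partial_xc)\,dx.
\end{equation}
Since $|e\otimes\nabla c|\le\eta/2$, the bounds in (2) follow.

As $\ell\to0$, the set $K\cap\Sing\G$ lies in arbitrarily small neighborhoods of $K\cap\Sing\F$. So $S_1=\psi$ near it. Its points lie in $\supp\partial_x\chi$, since otherwise $\G$ would be horizontal near them. Hence $\partial_y\psi=0$ near these points, and (3) follows.

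\smallskip\noindent{\sl The modulus.}
Now fix $\ell$. In the rest of the proof, constants may depend on everything except $t$ and the choice of $\xi\in\Xi$. Identify $\xi$ with its slope. The push-forward leaves $(1-\theta)\xi$ unchanged, so we may replace $\xi$ by $\theta\xi$ and work on $\R^n$.

By the choice of $W$, we have $\partial_y\psi\cdot\xi=0$ on $\supp\rho$. By \eqref{dw}, the slope $\hat\xi(z)$ of $(\sigma_t)_*\xi$ at $\sigma_t(z)$ therefore satisfies
$$(I-e\otimes\partial_wc)\,\hat\xi=(1-c)\xi+c\,\partial_x\psi+e\otimes\partial_xc.$$
Thus $\hat\xi$ is a Lipschitz function of the three bounded quantities
$$Q_1=(1-c)\xi,\qquad Q_2=c\,\partial_x\psi,\qquad Q_3=e\otimes\nabla c.$$
It suffices to show that each satisfies
\begin{equation}\label{goal}
|Q(z)-Q(z')|\le C\omega(d),\qquad d=|\sigma_t(z)-\sigma_t(z')|.
\end{equation}

The maps $\sigma_t$ are uniformly Lipschitz and preserve $x$, and each $Q$ is uniformly $C^\omega$ as a function of $z$. So \eqref{goal} holds when $z$ and $z'$ have the same $y$ coordinate. Passing through the intermediate point $(x,y')$ reduces the general case to $z=(x,y)$ and $z'=(x,y')$. We may also assume $d\le1$, so that $|y-y'|$ is bounded.

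Use primes for values at $z'$. Then $|c-c'|+|\nabla c-\nabla c'|\le Cd$, and \eqref{collapse} gives
$$w-w'=(1-c)(y-y')+\sum_bc\gamma_b\,\bigl(\psi_b(y)-\psi_b(y')\bigr)+(c-c')e'.$$
The last term has norm at most $d/2$. In each coordinate, all the other terms on the right have the same sign, so they cannot cancel. Hence
$$(1-c)|y-y'|\le2d,\qquad c\gamma_b\,|\psi_b(y)-\psi_b(y')|\le2d.$$
By \eqref{rho} we have $|\nabla c|\le C\omega(1-c)$. Together with Lemma~\ref{stairs}(3), this gives
\begin{align*}
|Q_1-Q_1'|&\le Cd+C(1-c)\,\omega(|y-y'|),\\
|Q_2-Q_2'|&\le Cd+C\sum_bc\,|\psi_b(y)-\psi_b(y')|\,\omega(\gamma_b),\\
|Q_3-Q_3'|&\le Cd+C|y-y'|\,\omega(1-c).
\end{align*}
By \eqref{concave} and the two preceding inequalities, each right side is at most $C\omega(d)$. This proves (4).
\end{proof}

Composing a smooth map with a collapse cannot increase the rank of either. This is what allows the charts to be treated one after another.

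\begin{prop}[Collapsing in $M$]\label{global}
Let $\F$ be a $C^{1,0}$ foliation of a closed manifold $M$, let $U\supset\Sing\F$ be open, and let $0<\epsilon<1$. Then there are an $\epsilon$-isotopy $g_s$ and a smooth family of maps $\Sigma_t:M\to M$, $0\le t\le1$, both starting at the identity and supported in a compact subset of $U$. Setting $\G=g_1(\F)$, there are also an open set $W$ with $\Sing\G\subset W\subset U$ and a number $\kappa>0$, and the following hold.
\begin{enumerate}
\item The map $\Sigma_t$ is a diffeomorphism for $t<1$, and $\|\Sigma_tg_s-\id\|_\F<\epsilon$ for all $s$ and $t$.
\item The map $\Sigma_1$ has rank $p$ on $W$. For all $t$, $d\Sigma_t$ is injective on every $p$-plane at distance at most $\kappa$ from $T\G$.
\item Call a plane field {\sl admissible} if it is everywhere at distance at most $\kappa$ from $T\G$ and equals $T\G$ outside $W$. If $\Xi$ is a $C^\omega$-bounded set of admissible fields, then $\{(\Sigma_t)_*\xi:\xi\in\Xi,\ t<1\}$ is $C^\omega$-bounded.
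\end{enumerate}
If $\Phi$ is a smooth foliation transverse to $\F$, both families may be taken to be $\Phi$ compatible, with $\G$ transverse to $\Phi$.
\end{prop}

\begin{proof}
Cover $M$ by finitely many compact sets, each lying in a chart in which $T\F$ is transverse to the vertical. If $\Phi$ is given, take it to be vertical in these charts. Cover each compact set by the closed cubes of a fine grid, and surround each closed cube by the concentric open cube of twice the side. Sort the open cubes into $m$ families, each consisting of disjoint cubes. The number $m$ can be taken independent of the mesh.

In each cube, apply the shear $(x,y)\mapsto(x,y-v_0x)$, where $v_0$ is the slope of $\F$ at the center. Regard the $i$th family as a single chart $O_i$, and let $K_i\subset O_i$ be the union of its closed cubes. Given $\eta>0$, take the mesh so fine that $\F$ has slope at most $\eta$ in each $O_i$. The first and second derivatives of these charts and their inverses are bounded independently of $\eta$. Below, the constants implicit in $O(\eta)$ are independent of $\eta$, and $\eta$ is taken to be small.

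Put $\F_0=\F$ and $W_0=U$. For $i=1,\dots,m$, apply Lemma~\ref{local} to $\F_{i-1}$, $O_i$ and $K_i$, with an open set $U_i$ satisfying $\Sing\F_{i-1}\subset U_i\subset W_{i-1}$ and a number $\tau_i\le\eta$. We require that $T\F$ vary by less than $\eta$ over distance $\tau_i$, and we impose further smallness conditions on $U_i$ and $\tau_i$ below. Denote the results by $g_{i,s}$, $\sigma_{i,t}$, $\F_i$ and $W_i$. Let $g_s$ be the concatenation of the isotopies $g_{i,s}$, and put
$$\Sigma_t=\sigma_{1,t}\circ\dots\circ\sigma_{m,t},\qquad\G=\F_m.$$

Suppose $T\F_{i-1}$ is within $O(\eta)$ of $T\F$. Then its slope in $O_i$ is $O(\eta)$, and we use this slope bound in the lemma. By part (1) of the lemma, $dg_{i,s}$ changes each unit vector tangent to $\F_{i-1}$ by $O(\eta)$. So $T\F_i$ is again within $O(\eta)$ of $T\F$. By part (2), $d\sigma_{i,t}$ changes each unit vector within $O(\eta)$ of $T\F$ by $O(\eta)$, and the image is again within $O(\eta)$ of $T\F$.

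Only $2m$ maps are composed, so $\|\Sigma_tg_s-\id\|_\F=O(\eta)$, which gives (1). Put $\kappa=\eta$. The same estimates show that each $d(\sigma_{i+1,t}\cdots\sigma_{m,t})$ maps every plane within $\kappa$ of $T\G$ injectively onto a plane within $O(\eta)$ of $T\F$. The case $i=0$ is the second assertion of (2).

Let $Y_i=K_1\cup\dots\cup K_i$. We arrange inductively that $\sigma_{1,1}\cdots\sigma_{i,1}$ has rank at most $p$ on an open set $R_i$ containing $Y_i\cap\Sing\F_i$, starting with $Y_0=R_0=\emptyset$. Choose $U_i$ so small that $\overline U_i\cap Y_{i-1}\subset R_{i-1}$. Then choose $\tau_i$ so small that $\sigma_{i,1}$ must take this compact set into $R_{i-1}$. The new composition has rank at most $p$ on $\sigma_{i,1}^{-1}(R_{i-1})$, which contains $Y_{i-1}\cap\Sing\F_i$. By part (3) of the lemma, it also has rank at most $p$ near $K_i\cap\Sing\F_i$. This completes the induction. Since $Y_m=M$, the set $W=W_m\cap R_m$ contains $\Sing\G$, and (2) holds.

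Finally, let $\xi$ be admissible. The field $(\sigma_{i+1,t}\cdots\sigma_{m,t})_*\xi$ has slope at most $1$ in $O_i$. It equals $T\F_i$ outside $W_i$, because all later steps are supported in $W_i$, and $W\subset W_i$. So (3) follows by applying part (4) of the lemma for $i=m,m-1,\dots,1$. Every map used preserves the verticals of its chart, and this gives the statement about $\Phi$.
\end{proof}

\section{Leaves can be smoothed in every codimension}

\begin{thm}\label{main}
Let $\F$ be a $C^{1,0}$ foliation, of any dimension and codimension, on a closed manifold $M$. Let $\omega$ be a non-Osgood modulus, and let $0<\epsilon<1$. Then there is an $\epsilon$-isotopy taking $\F$ to a $C^{\infty,0}$ foliation whose tangent plane field is $C^\omega$.

The isotopy may be taken to be the identity outside any given open set $U\supset\Sing\F$. If $\Phi$ is a smooth foliation transverse to $\F$, it may also be taken to be $\Phi$ compatible.
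\end{thm}

\begin{proof}
Let $\omega_0$ be given by Lemma~\ref{moduli}. Put $\F_0=\F$ and $W_0=U$. At stage $k\ge1$, apply Proposition~\ref{global}, with the modulus $\omega_0$, to $\F_{k-1}$, $W_{k-1}$ and a number $\epsilon_k$. Denote the results by $g_{k,s}$, $\Sigma_{k,t}$, $\F_k$, $W_k$ and $\kappa_k$. Put $G_k=g_{k,1}\cdots g_{1,1}$, so that $\F_k=G_k(\F)$. Let $\mathcal E_k$ be the compact family of smooth maps
$$\Sigma_{1,t_1}\cdots\Sigma_{k,t_k},\qquad(t_1,\dots,t_k)\in[0,1]^k,$$
with $G_0=\id$ and $\mathcal E_0=\{\id\}$. We first choose all the $\epsilon_k$, and then a sequence of parameters $t_k<1$.

Let $\Lambda_k(z)$ be the image under $\Sigma_{k,1}$ of the germ at $z$ of the leaf of $\F_k$. This is a germ of a {\sl smooth} $p$-dimensional submanifold. If $z\notin\Sing\F_k$, the leaf itself is smooth near $z$ and is immersed by $\Sigma_{k,1}$. If $z\in W_k$, the constant rank theorem shows that $\Sigma_{k,1}$ maps a small neighborhood of $z$ onto a smooth $p$-dimensional submanifold. Any $C^1$ germ of dimension $p$ at $z$ that is immersed by $\Sigma_{k,1}$ maps onto the germ of this submanifold.

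Both descriptions show that the $r$-jet $j^r\Lambda_k(z)$ is continuous in $z$. Fix a complete metric $d_r$ on the manifold of $r$-jets of $p$-dimensional submanifolds of $M$.

\smallskip\noindent{\sl Choice of the $\epsilon_k$.}
For $j\ge1$, let $\delta_j>0$ be such that $|G_jz-G_jz'|\le2\delta_j$ implies $|z-z'|\le1/j$. Given the first $k\ge0$ stages, choose $\epsilon_{k+1}$ so small that the following hold for all $s,t\in[0,1]$. Only (A) is required when $k=0$.
\begin{itemize}
\item[(A)] For all $E\in\mathcal E_k$,
$$\|E\,\Sigma_{k+1,t}\,g_{k+1,s}\,G_k-E\,G_k\|_\F<2^{-k-1}\epsilon.$$
\item[(B)] For $1\le j\le k$ and every map $E=\Sigma_{j+1,t_{j+1}}\cdots\Sigma_{k,t_k}$,
$$\sup|E\,\Sigma_{k+1,t}\,G_{k+1}-E\,G_k|\le2^{j-k-1}\delta_j.$$
\item[(C)] The planes $d\Sigma_{k+1,t}(T\F_{k+1})$ are within $\kappa_k/2$ of $T\F_k$.
\item[(D)] For all $E\in\mathcal E_{k-1}$, $r\le k$ and $z\in M$,
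$$d_r\bigl(j^rE\Lambda_k(\Sigma_{k+1,1}G_{k+1}z),\ j^rE\Lambda_k(G_kz)\bigr)\le2^{-k}.$$
\end{itemize}
Each condition follows, for small $\epsilon_{k+1}$, from Proposition~\ref{global}(1) and uniform continuity on a compact set. The jets in (D) are defined because (A), at the earlier stages, gives $\|EG_k-\id\|_\F<\epsilon$ for $E\in\mathcal E_k$. Thus every member of $\mathcal E_k$ immerses the leaves of $\F_k$.

\smallskip\noindent{\sl The isotopy.}
Let $t_k<1$ be any sequence, and put
$$E_k=\Sigma_{1,t_1}\cdots\Sigma_{k,t_k},\qquad F_k=E_kG_k.$$
Each $E_k$ is a diffeomorphism. By (A), the homeomorphisms $F_k$ converge for $\|\cdot\|_\F$ to a map $F$, which is onto because $M$ is compact.

By (B), for each $j$ we can write $F=E_j\circ F^j$, where
$$F^j=\lim_{k\to\infty}\Sigma_{j+1,t_{j+1}}\cdots\Sigma_{k,t_k}G_k$$
is within $\delta_j$ of $G_j$. If $Fz=Fz'$, then $F^jz=F^jz'$, and so $|z-z'|\le1/j$ for every $j$. Hence $F$ is a homeomorphism.

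The path $s\mapsto E_k\,\Sigma_{k+1,st_{k+1}}\,g_{k+1,s}\,G_k$ joins $F_k$ to $F_{k+1}$ through homeomorphisms. By (A), the concatenation of these paths extends to an $\epsilon$-isotopy ending at $F$. It is the identity outside $U$. If every stage is $\Phi$ compatible, then the track of a point eventually stays in one plaque of $\Phi$, so the whole isotopy is $\Phi$ compatible.

It remains to choose the $t_k$ so that $F(\F)$ has the stated regularity.

\smallskip\noindent{\sl Choice of the $t_k$.}
The key observation is that a complete collapse erases the next stage:
\begin{equation}\label{erase}
\Sigma_{k,1}\Lambda_{k+1}(z)=\Lambda_k(\Sigma_{k+1,1}z)\qquad\text{for all }z\in M.
\end{equation}
This is clear if $z$ is outside the support of stage $k+1$. Otherwise $\Sigma_{k+1,1}z$ lies in that support, and hence in $W_k$. By (C), $\Sigma_{k,1}$ immerses $\Lambda_{k+1}(z)$. Both sides of \eqref{erase} are then the germ of the local image of the constant rank map $\Sigma_{k,1}$.

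Since $T\F_k$ is smooth off a compact subset of $W_k$, it can be uniformly approximated by smooth plane fields that agree with it outside $W_k$. Choose such a field $\xi_k$ that is admissible for stage $k$. For $k\ge2$, use (C) to arrange also that $d\Sigma_{k,t}(\xi_k)$ is within $\kappa_{k-1}$ of $T\F_{k-1}$ for all $t$. Put
$$\Xi_k=\{\xi_k\}\cup\{(\Sigma_{k+1,t})_*\xi_{k+1}:t<1\}.$$
This set is $C^{\omega_0}$-bounded, by Proposition~\ref{global}(3) for stage $k+1$. Its members are admissible for stage $k$, since stage $k+1$ is supported in $W_k$ and $W_{k+1}\subset W_k$.

Suppose $t_1,\dots,t_{k-1}$ have been chosen, and let $t_k\to1$. Every field $\xi$ that is admissible for stage $k$ satisfies $d\Sigma_{k,1}(\xi)=d\Sigma_{k,1}(T\F_k)$ at every point. Indeed, the two planes coincide outside $W_k$, and inside $W_k$ both images equal the image of $d\Sigma_{k,1}$. The planes within $\kappa_k$ of $T\F_k$ form a compact set, on each member of which $d\Sigma_{k,1}$ is injective. Therefore
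$$(E_k)_*\xi-(E_k)_*T\F_k\longrightarrow0$$
uniformly on $M$, and uniformly in the admissible field $\xi$.

For $\xi\in\Xi_k$, the fields $(E_k)_*\xi$ remain bounded in $C^{\omega_0}$, by Proposition~\ref{global}(3) for stage $k$. By Lemma~\ref{moduli}(1), their differences tend to zero in $C^\omega$, uniformly over $\Xi_k$. Using \eqref{erase} as well, we can fix $t_k<1$ so that
\begin{gather}
\|(E_k)_*\xi-(E_k)_*\xi_k\|_\omega\le2^{-k}\qquad(\xi\in\Xi_k),\label{ta}\\
\sup|(E_k)_*\xi_k-(E_k)_*T\F_k|\le2^{-k},\label{tb}\\
d_r\bigl(j^rE_k\Lambda_{k+1}(z),\ j^rE_{k-1}\Lambda_k(\Sigma_{k+1,1}z)\bigr)\le2^{-k}\qquad(r\le k,\ z\in M).\label{tc}
\end{gather}

\smallskip\noindent{\sl Regularity of the limit.}
Taking $\xi=(\Sigma_{k+1,t_{k+1}})_*\xi_{k+1}$ in \eqref{ta} shows that the smooth fields $(E_k)_*\xi_k$ converge in $C^\omega$. By \eqref{tb}, their limit is the uniform limit of $(E_k)_*T\F_k=TF_k(\F)$, which is $TF(\F)$. So $TF(\F)$ is $C^\omega$.

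Next put $\overline F_k=E_{k-1}\Sigma_{k,1}G_k$. By (A), $\overline F_k\to F$ for $\|\cdot\|_\F$. The map $\overline F_k$ takes the germ at $z$ of the leaf of $\F$ to the smooth germ $\Theta_k(z)=E_{k-1}\Lambda_k(G_kz)$. Applying \eqref{tc} at $G_{k+1}z$, and then (D), gives
$$d_r\bigl(j^r\Theta_{k+1}(z),\ j^r\Theta_k(z)\bigr)\le2^{1-k}\qquad(r\le k).$$
So $j^r\Theta_k$ converges uniformly to a continuous map $J^r$ on $M$.

Let $P$ be a small plaque of $\F$ about $z$, and take a chart about $F(z)$ in which $F(P)$ is the graph of a $C^1$ function $f$. Since $\overline F_k\to F$ in $C^1$ on $P$, the sets $\overline F_k(P)$ contain, for large $k$, graphs of functions $f_k$ over a fixed ball, with $f_k\to f$ in $C^1$. The $f_k$ are smooth. Their $r$-jets are values of $j^r\Theta_k$ at points of $P$ that converge uniformly, so these jets converge uniformly. Hence $f$ is smooth, and the $r$-jet of $F(P)$ at $F(z)$ is $J^r(z)$. This is continuous in $z$ for every $r$, so $F(\F)$ is $C^{\infty,0}$.
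\end{proof}

Taking $\omega(t)=t\log^2(1/t)$ near $0$ gives the following.

\begin{cor}
Every $C^{1,0}$ foliation of a closed manifold is a $C^0$ limit of isotopic $C^{\infty,0}$ foliations whose tangent plane fields are H\"older of every exponent less than one. \qed
\end{cor}

\section{Codimension one foliations}

In this section $q=1$, and $M$ may have boundary and corners. As in \cite{KR}, each face is either contained in a leaf of $\F$ or transverse to $\F$, and $\Phi$ is a smooth one-dimensional foliation transverse to $\F$ and tangent to the faces of the second kind. Charts are modelled on $Q\times\R$ or $Q\times[0,\infty)$, where $Q\subset\R^p$ is a quadrant. When $M$ is closed, such a $\Phi$ always exists.

\begin{thm}\label{lip}
Let $\F$ be a codimension one $C^{1,0}$ foliation of a compact manifold $M$ of any dimension, and let $0<\epsilon<1$. There is a $\Phi$ compatible $\epsilon$-isotopy taking $\F$ to a $C^{\infty,0}$ foliation whose tangent plane field is Lipschitz. The jets of all orders of the new leaves are also Lipschitz functions on $M$.
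\end{thm}

\begin{proof}
Use charts in which $\Phi$ is vertical and $y$ is signed arclength along $\Phi$. Locally, the changes of coordinates have the form
\begin{equation}\label{change}
(x,y)\mapsto(X(x),\pm y+b(x)),
\end{equation}
with $X$ and $b$ smooth. Choose finitely many compact boxes
$$B_i=\{(x,h_i(x,u)):x\in D_i,\ u\in T_i\},$$
with $D_i$ convex and $T_i$ an interval, whose interiors in $M$ cover $M$. Take each to lie in the interior of a larger box, with interval $T_i'$. Let $\{\rho_i\}$ be a smooth partition of unity subordinate to the interiors of the $B_i$.

\smallskip\noindent{\sl Transverse coordinates.}
Near a point of $B_i\cap B_j$, the two coordinates $u$ are related by a homeomorphism between subintervals of $T_i'$ and $T_j'$. By compactness, a finite set $\Gamma$ of these transition maps suffices, and we take $\Gamma$ to be closed under inverses. Let $\lambda$ be Lebesgue measure on $\bigsqcup T_i'$, and put
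$$\mu=\sum_{k\ge0}(2|\Gamma|)^{-k}\sum_{\gamma_1,\dots,\gamma_k\in\Gamma}(\gamma_1\cdots\gamma_k)_*\lambda,$$
where $\lambda$ is first restricted to the domain of each composition. The measure $\mu$ is finite, has no atoms, and has full support. It satisfies $\gamma_*\mu\le2|\Gamma|\mu$ for $\gamma\in\Gamma$. Reparametrize each $T_i'$ by $\mu$-length. Every $\gamma\in\Gamma$ then becomes bi-Lipschitz.

\smallskip\noindent{\sl Smoothing in one box.}
Subdivide $T_i$ at points $u_0<\dots<u_L$. Approximate the functions $h_i(\cdot,u_l)$ in $C^1$ by smooth functions $f_0<\dots<f_L$, leaving a boundary plaque $y=0$ unchanged. Let $\tilde h_i(x,u)$ equal $f_l(x)$ at $u=u_l$ and be affine in $u$ between these values. Then
\begin{itemize}
\item[(a)] every $\partial_x^\alpha\tilde h_i$ is Lipschitz in $(x,u)$;
\item[(b)] there is $c>0$ with $\tilde h_i(x,u')-\tilde h_i(x,u)\ge c(u'-u)$ for $u'>u$;
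\item[(c)] $\tilde h_i$ and $\partial_x\tilde h_i$ are uniformly as close as desired to $h_i$ and $\partial_xh_i$, if the subdivision and the approximations are fine enough.
\end{itemize}
Define $\phi_i:B_i\to M$ by $\phi_i(x,h_i(x,u))=(x,\tilde h_i(x,u))$.

\smallskip\noindent{\sl Patching.}
Work near a point in the interior of one box, with plaques $y=h(x,u)$. Only indices $i$ for which $\phi_i$ is defined near this point will contribute. Write $\phi_i(x,h(x,u))=(x,H_i(x,u))$. By \eqref{change} and the choice of transverse coordinates, each $H_i$ locally satisfies (a), (b) and (c), with $h$ in place of $h_i$.

For numbers $y_i$ that are close to one another, consider the equation
\begin{equation}\label{mean}
w=\sum_i\rho_i(x,w)\,y_i.
\end{equation}
Since $\sum\partial_w\rho_i=0$, the $w$-derivative of the right side has absolute value at most $1/2$. So there is a unique nearby solution $w=P(x,(y_i))$, and it lies between the least and the greatest of the $y_i$. The function $P$ is smooth and satisfies
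$$P(x,y,\dots,y)=y,\qquad\partial P/\partial y_i\ge\tfrac23\rho_i(x,P).$$
Therefore $H(x,u)=P(x,(H_i(x,u)))$ again satisfies (a), (b) and (c).

Equation \eqref{mean} is invariant under \eqref{change}. Hence the formula
$$\phi_s(x,h(x,u))=\bigl(x,(1-s)h(x,u)+sH(x,u)\bigr)$$
defines maps of $M$. On each leaf of $\Phi$, the map $\phi_s$ is locally strictly increasing, moves points a bounded distance, and fixes any endpoints. So $\phi_s$ is a homeomorphism, and by (c) it is an $\epsilon$-isotopy.

The plaques of $\phi_1(\F)$ are the graphs of $H(\cdot,u)$. By (a) and (b), the map $(x,u)\mapsto(x,H(x,u))$ is locally bi-Lipschitz. Hence every $\partial_x^\alpha H$ is a Lipschitz function of the point $(x,H(x,u))$.
\end{proof}

The same proof extends \cite[Theorem 5.4]{KR} to all dimensions.

\begin{cor}
If $\F$ has a holonomy invariant transverse measure that is locally finite, has no atoms and has full support, then there is a $\Phi$ compatible $\epsilon$-isotopy taking it to a smooth foliation with a smooth transverse measure.
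\end{cor}

\begin{proof}
Use the given measure in place of $\mu$, so that the transition maps are isometries. Mollify $\tilde h_i$ in $u$ near the interior subdivision points. This makes it smooth and preserves (b) and (c). Then $H$ is smooth with $\partial_uH>0$, and the transverse measure is $|du|$.
\end{proof}

\begin{remark}
Lipschitz cannot be replaced by $C^1$ in Theorem~\ref{lip}, in any dimension $n\ge3$. By Thurston's stability theorem \cite{Th1}, the holonomy group of a compact leaf of a transversely oriented codimension one $C^1$ foliation is trivial or has a nonzero homomorphism to $\R$. The perfect group $\langle a,b,c\mid a^2=b^3=c^7=abc\rangle$ acts on $\R$ through $\widetilde{SL}_2(\R)$, with its center acting by translations. It therefore acts on $\R\cup\{\infty\}$ with nontrivial germs at $\infty$. Suspend this action over a surface of genus three, make the result $C^{\infty,0}$ by \cite{Ca}, and multiply the manifold and the leaves by a torus. The resulting foliation is not homeomorphic to a $C^1$ foliation.
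\end{remark}

\section{Osgood moduli}

For a modulus $\omega$, put $\Omega(t)=\int_t^1ds/\omega(s)$. This function is decreasing, and it tends to infinity as $t\to0$ exactly when $\omega$ is Osgood. The next lemma is Osgood's classical estimate for differential equations, stated for holonomy.

\begin{lemma}[Distortion of holonomy]\label{holonomy}
Suppose $T\G$ is $C^\omega$, and let $f$ be a holonomy germ of $\G$ between smooth transversals, written in smooth coordinates. There is a constant $C$ such that, for distinct points $a,b$ near the base point,
$$\Omega(|f(a)-f(b)|)\ge\Omega(|a-b|)-C.$$
\end{lemma}

\begin{proof}
The property is preserved by composition. Since $\omega(t)\ge ct$ for small $t$, multiplying a small distance by a bounded factor decreases $\Omega$ by at most a constant. So the choice of coordinates is irrelevant, and we may assume that both transversals lie in one foliation chart and that the first is vertical.

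Over a straight segment in the $x$ coordinates, the vertical distance $d$ between two plaques satisfies $|d'|\le C\omega(d)$. So $\Omega(d)$ changes by a bounded amount along the segment. Finally, by transversality and the continuity of $T\G$, the distance $|f(a)-f(b)|$ is at most a constant times the vertical distance from $f(b)$ to the plaque through $f(a)$.
\end{proof}

\begin{thm}\label{sharp}
Let $\omega$ be an Osgood modulus, and let $p\ge1$ and $q\ge2$. There is a $C^{\infty,0}$ foliation of codimension $q$ on $T^{p+q}$ that is not homeomorphic to any $C^{1,0}$ foliation whose tangent plane field is $C^\omega$.
\end{thm}

\begin{proof}
Choose positive integers $N_k$ with $\Omega(1/N_k)\ge k^2$. Choose a continuous function $\alpha:\R/\Z\to[0,1]$, with $\alpha(0)=0$, that for each $k\ge1$ takes the values $0$ and $1/k$ alternately at $N_k+1$ successive points of $(2^{-k-1},2^{-k})$. Let $\F$ be the foliation of $T^p\times T^q$ whose leaves are the images of the affine maps
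$$x\mapsto\bigl(x,\ u_1+\alpha(u_2)x_1,\ u_2,\dots,u_q\bigr).$$
It is $C^{\infty,0}$. The holonomy of the leaf $y=0$ around the $x_1$ circle is
$$f(y)=(y_1+\alpha(y_2),y_2,\dots,y_q).$$

Suppose $\F$ is homeomorphic to a foliation with $C^\omega$ tangent planes. A homeomorphism of foliations conjugates holonomy germs. So Lemma~\ref{holonomy} gives a cube $V=[-2a,2a]^q$ and a topological embedding $\zeta:V\to\R^q$, open on the interior of $V$, such that
\begin{equation}\label{distort}
\Omega(|\zeta f(y)-\zeta f(y')|)\ge\Omega(|\zeta y-\zeta y'|)-C
\end{equation}
whenever $y\ne y'$ and $y,y',f(y),f(y')\in V$. By compactness, there is $c>0$ such that $|\zeta y-\zeta y'|\ge c$ whenever $y,y'\in V$ and $|y_1-y_1'|\ge a/2$.

Choose a straight segment of length at most $1$ in $\zeta([-a/8,a/8]^q)$ that runs from $\zeta(0)$ to the image of a point with $y_2>0$. For large $k$, the intermediate value theorem gives $N_k+1$ successive points of the segment at which $\alpha(y_2)$ is alternately $0$ and $1/k$. Two consecutive ones, $\zeta y$ and $\zeta y'$, are at distance at most $1/N_k$.

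Put $l=\lfloor ka\rfloor$. The first $l$ iterates of $y$ and $y'$ stay in $V$. One of the two points is fixed by $f$, and the other is moved a distance $l/k$ in the $y_1$ direction by $f^l$. So for large $k$, the first coordinates of $f^l(y)$ and $f^l(y')$ differ by at least $l/k-a/4\ge a/2$. Applying \eqref{distort} $l$ times gives
$$\Omega(c)\ge\Omega(1/N_k)-Cl\ge k^2-Cak,$$
which is false for large $k$.
\end{proof}

A Lipschitz plane field is $C^\omega$ for every modulus $\omega$. Theorems~\ref{main}, \ref{lip} and \ref{sharp} therefore combine to give the following.

\begin{cor}
For $p,q\ge1$ and a modulus $\omega$, the following are equivalent.
\begin{enumerate}
\item Every codimension $q$, $C^{1,0}$ foliation of a closed $(p+q)$-manifold is $\epsilon$-isotopic, for every $\epsilon\in(0,1)$, to a $C^{\infty,0}$ foliation with $C^\omega$ tangent planes.
\item Every such foliation is homeomorphic to a $C^{1,0}$ foliation with $C^\omega$ tangent planes.
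\item Either $q=1$ or $\int_0^1dt/\omega(t)<\infty$. \qed
\end{enumerate}
\end{cor}

\end{document}
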